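\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Zd{\mathbb{Z}_{(d)}}
\def\cE{\mathcal{E}}

\begin{document}

\title[Wolstenholme congruences for an arbitrary modulus]{Optimal Wolstenholme congruences\\ for an arbitrary modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen expressed $\binom{kp-1}{p-1}$ modulo $p^{2n+3}$ as a linear combination of $1$ and $n$ multiple harmonic sums. We show that the same coefficients give a congruence for every integer $m\ge3$ in place of the prime $p$, and for rational $k$. It holds modulo $m^{2n+3}(k(k-1))^{n+1}/D_n$, where $D_n$ is the denominator of $B_{2n+2}/(2n+2)$, and it extends the Jacobsthal--Kazandzidis congruence to every order. We determine exactly when it holds modulo an extra prime factor. For every $n$ we prove that the exponent $2n+3$ and the constant $D_n$ are best possible, that the coefficients are unique, and that the $n$ sums cannot be replaced by $n-1$ quantities of any kind, even in a polynomial congruence. In particular, Rosen's two uniqueness conjectures become theorems when prime powers are allowed as moduli. For prime moduli alone we show that both are equivalent to a non-divisibility property of Bernoulli numbers, which we do not prove.
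\end{abstract}

\maketitle

\section{Introduction}

Wolstenholme \cite{Wol} proved in 1862 that $\binom{2p-1}{p-1}\equiv1\pmod{p^3}$ for every prime $p\ge5$. We are concerned with three extensions of this theorem.

The first allows more general binomial coefficients. Jacobsthal \cite{Jac} and Kazandzidis \cite{Kaz} showed that for primes $p\ge5$ and integers $a>b\ge1$,
\begin{equation}\label{JK}
\binom{ap}{bp}\Big/\binom ab\equiv1\pmod{p^3ab(a-b)\,\Z_{(p)}}.
\end{equation}
The second allows composite moduli. Leudesdorf \cite{Leu} did this for the harmonic sum, and McIntosh \cite{McI} for the binomial coefficient: if $m>1$ is prime to $6$, then
\begin{equation}\label{McI}
\prod_{\substack{1\le i\le m\\ \gcd(i,m)=1}}\frac{2m-i}{i}\equiv1\pmod{m^3}.
\end{equation}
The third raises the exponent by adding terms. Write $H(\{1\}^j;p-1)$ for the $j$-th elementary symmetric function of $1,\frac12,\dots,\frac1{p-1}$. Rosen \cite[Theorem 1.3]{Ros} found polynomials $b_{j,n}(T)\in\Z[T]$ such that
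\begin{equation}\label{Rosen}
\binom{kp-1}{p-1}\equiv\sum_{j=0}^nb_{j,n}(k)\,p^jH(\{1\}^j;p-1)\pmod{p^{2n+3}}
\end{equation}
for all integers $k\ge1$ and primes $p\ge2n+5$. He conjectured that no other coefficients have this property.

We prove one congruence that contains \eqref{JK}, \eqref{McI} and \eqref{Rosen}, and show that it is optimal for every $n$.

\subsection{Main result}

Throughout, $d\ge3$ is an integer and $m$ is a positive multiple of $d$. We write $\Zd$ for the ring of rational numbers with denominator prime to $d$. For $M\in\Q$, the congruence $x\equiv y\pmod M$ means $x-y\in M\Zd$. The letters $p$ and $\ell$ denote primes, and $v_p$ is the $p$-adic valuation.

\begin{definition}
Let $U=\{1\le i\le m:\gcd(i,d)=1\}$. For $j\ge0$ and $k\in\Q$, put
\[
H_d(\{1\}^j;m):=\sum_{\substack{i_1>\dots>i_j\\ i_1,\dots,i_j\in U}}\frac1{i_1\cdots i_j},
\qquad
\binom{km-1}{m-1}_{\!d}:=\prod_{i\in U}\frac{km-i}{i}.
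\]
The sum is $1$ when $j=0$. For $n\ge0$, put
\[
D_n:=\prod_{(p-1)\mid(2n+2)}p^{1+v_p(2n+2)}.
\]
\end{definition}

For $d=m=p$ these are the sums and the binomial coefficient in \eqref{Rosen}. By von Staudt's theorems, $D_n$ is the denominator of $B_{2n+2}/(2n+2)$, where $B_w$ is the $w$-th Bernoulli number.

Following \cite{Ros}, the \emph{extremal polynomial} $b_{j,n}(T)$, for $0\le j\le n$, is the polynomial of degree at most $2n+1$ determined by
\begin{equation}\label{defb}
b_{j,n}(T)\equiv(T-1)^j\bmod(T-1)^{n+1},\qquad b_{j,n}(T)\equiv(-T)^j\bmod T^{n+1}.
\end{equation}

\begin{theorem}[Optimized Congruences for Every Modulus]\label{main}
Let $n\ge0$.
\begin{enumerate}[(1)]
\item For every $d\ge3$, every positive multiple $m$ of $d$ and every $k\in\Zd$,
\begin{equation}\label{maineq}
\binom{km-1}{m-1}_{\!d}\equiv\sum_{j=0}^nb_{j,n}(k)\,m^jH_d(\{1\}^j;m)
\quad\left(\bmod\ \frac{m^{2n+3}\,(k(k-1))^{n+1}}{\gcd(m,D_n)}\right).
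\end{equation}
\item If $|U|\le2n$, the two sides of \eqref{maineq} are equal.
\item Fix an integer $k\ne0,1$ and a positive integer $C$. If the two sides of \eqref{maineq} agree modulo $m^{2n+3}(k(k-1))^{n+1}/C$ for all prime powers $d=m\ge3$, then $D_n$ divides $C$. They do not agree modulo $m^{2n+4}/C$ for all such $m$.
\end{enumerate}
\end{theorem}

For $d=m=p$, parts (1) and (2) give the three assertions of Rosen's theorem, with the additional factor $(k(k-1))^{n+1}$ in the modulus. The case $d=m$, $n=0$, $k=2$ gives \eqref{McI}. The case $d=m$, $n=k=3$ shows that for every $m\ge3$ not divisible by $5$,
\begin{align*}
\binom{3m-1}{m-1}_{\!m}\equiv1&+402\,mH_m(\{1\};m)-396\,m^2H_m(\{1\}^2;m)\\
&+216\,m^3H_m(\{1\}^3;m)\pmod{m^9}.
\end{align*}
Rational values of $k$ give the other binomial coefficients.

\begin{corollary}\label{corJK}
Let $p$ be an odd prime, and let $a>b\ge1$ be integers with $v_p(b)\le v_p(a)$. For every $n\ge0$,
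\[
\binom{ap}{bp}\Big/\binom ab\equiv\sum_{j=0}^nb_{j,n}\Big(\frac ab\Big)(bp)^jH_p(\{1\}^j;bp)
\quad\left(\bmod\ \frac{p^{2n+3}\,b\,a^{n+1}(a-b)^{n+1}}{D_n}\right).
\]
\end{corollary}

The condition $v_p(b)\le v_p(a)$ can always be met by exchanging $b$ and $a-b$. The case $n=0$ is \eqref{JK}.

Let $E$ be the left side of \eqref{maineq} minus the right side. For $k\ne0,1$, Theorem \ref{main} shows that
\[
\varepsilon:=\frac{D_n\,E}{m^{2n+3}(k(k-1))^{n+1}}
\]
lies in $\Zd$. We call the congruence \emph{exceptional} at a prime $p\mid d$ if $v_p(\varepsilon)>0$. The next theorem extends \cite[Theorem 1.4]{Ros} and has no restriction on $p$, $m$ or $n$.

\begin{theorem}[Exceptional Congruences]\label{exc}
Let $k\in\Zd$, $k\ne0,1$, and let $p\mid d$. Put
\[
h=\lfloor p/2\rfloor,\qquad N=|U|/(2h),\qquad t=\lfloor n/h\rfloor.
\]
The congruence \eqref{maineq} is exceptional at $p$ if and only if at least one of the following holds:
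\begin{enumerate}[(a)]
\item $(p-1)\nmid(2n+2)$, and $p$ divides the numerator of $B_w$, where $w$ is the least positive residue of $-(2n+2)$ modulo $p-1$;
\item $p$ divides $\ell^{2n+3}-1$ for some prime $\ell\mid d$;
\item $p$ divides $\binom{N-1}{t}$.
\end{enumerate}
\end{theorem}

A prime $p$ is \emph{regular} if it divides none of the numerators of $B_2,B_4,\dots,B_{p-3}$. In particular $2$ and $3$ are regular.

\begin{corollary}\label{exact}
Suppose that $p$ is regular, or that $(p-1)\mid(2n+2)$. Let $d=m=p^r\ge3$, $0\le n<\varphi(m)/2$ and $k\in\Z_{(p)}$, $k\ne0,1$. Then
\[
v_p(E)=(2n+3)r+(n+1)\,v_p(k(k-1))-v_p(D_n).
\]
\end{corollary}

\subsection{The extremal polynomials}

In \cite{Ros} the extremal polynomials are computed by inverting a matrix. Our proof gives a closed formula. With $u=k(k-1)$, we have $b_{0,n}(k)=1$ and
\begin{equation}\label{closed}
b_{j,n}(k)=\sum_{s=j}^n(-1)^{s-j}\,\frac js\binom{2s-j-1}{s-j}u^s\qquad(1\le j\le n).
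\end{equation}
The first values are shown in Table \ref{tab}.

\begin{table}[h]
\caption{The constants $D_n$ and the coefficients $b_{j,n}(k)$}\label{tab}
\centering
\begin{tabular}{|c||c||c|c|c|c|}
\hline
$n$&$D_n$&$j=0$&$j=1$&$j=2$&$j=3$\\ \hline\hline
0&12&1&&&\\ \hline
1&120&1&$u$&&\\ \hline
2&252&1&$u-u^2$&$u^2$&\\ \hline
3&240&1&$u-u^2+2u^3$&$u^2-2u^3$&$u^3$\\ \hline
\end{tabular}
\end{table}

\subsection{Uniqueness and the number of sums}

In this subsection $d=m$. Let $k$ be an integer, and let $a_0,a_1,\ldots$ be rational numbers, all but finitely many of them zero. Consider the congruence
\begin{equation}\label{gen}
\binom{km-1}{m-1}_{\!m}\equiv\sum_{j\ge0}a_j\,m^jH_m(\{1\}^j;m)\pmod{m^{2n+2}}
\end{equation}
and the following two statements about its coefficients.
\begin{enumerate}
\item[(U)] If $a_j=0$ for all $j>n$, then $a_j=b_{j,n}(k)$ for $0\le j\le n$.
\item[(SU)] There are $c_0,\dots,c_{2n}\in\Q$ such that
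\[
a_j=(k-1)^j+c_j+(-1)^{j+1}\sum_{i=0}^j\binom jic_i\qquad(0\le j\le2n).
\]
\end{enumerate}
Rosen's Uniqueness Conjecture and Strong Uniqueness Conjecture \cite[Conjectures 1.5 and 3.6]{Ros} assert that (U) and (SU), respectively, hold whenever \eqref{gen} holds for all sufficiently large primes $m$. We prove both assertions with ``prime powers'' in place of ``primes''. The powers of a single prime already suffice.

\begin{theorem}[Uniqueness]\label{uniq}
Let $n\ge0$, and let $p$ be a regular prime, for instance $2$ or $3$. If \eqref{gen} holds for infinitely many powers $m$ of $p$, then \textup{(U)} and \textup{(SU)} hold.
\end{theorem}

One might hope to shorten \eqref{maineq} by using other sums, products of sums, or coefficients that are polynomials in $m$. This is impossible, even at the cost of one power of $m$.

\begin{theorem}[Minimal Number of Sums]\label{min}
Let $n$ and $C$ be positive integers.
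\begin{enumerate}[(i)]
\item There are no polynomials $F_2,\dots,F_{n+1}\in\Q[X_0,\dots,X_{n-1}]$ and $\Q$-valued functions $x_1,\dots,x_{n-1}$ such that
\[
\binom{km-1}{m-1}_{\!m}\equiv F_k\big(m,x_1(m),\dots,x_{n-1}(m)\big)\pmod{m^{2n+2}/C}
\]
for $k=2,\dots,n+1$ and all sufficiently large $m$.
\item If $x_j(m)=H_m(\{1\}^j;m)$ for $1\le j<n$, then there is no such congruence for any single integer $k\ne0,1$.
\end{enumerate}
\end{theorem}

\subsection{Prime moduli}

Theorem \ref{uniq} does not settle Rosen's conjectures as he stated them. He showed that they imply that $p\nmid B_{p-3}$ for infinitely many $p$. The exact condition is as follows.

\begin{theorem}\label{primes}
For each $n_0\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item the Uniqueness Conjecture holds for all $n\le n_0$;
\item the Strong Uniqueness Conjecture holds for all $n\le n_0$;
\item for each $s=1,\dots,n_0$, there are infinitely many primes $p$ that do not divide the numerator of $B_{p-2s-1}$.
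\end{enumerate}
\end{theorem}

Bachmann \cite{Bac} recently proved the condition in (iii) for $s=1$, using a determinant method of Matsusaka \cite{Mat}. Ogarko \cite{Oga} showed that these primes have positive lower density. Hence both conjectures are true for $n\le1$. We have not been able to prove them for $n\ge2$.

\subsection{Related results}

The congruence \eqref{JK} was refined modulo $p^5$ by Zhao \cite{Zha}, and further by Helou and Terjanian \cite{HT}. The survey \cite{Mes} lists many results of this kind. Rosen \cite{Ros2} gave an algorithm that produces congruences of any order for a fixed binomial coefficient $\binom{ap}{bp}$ and all large $p$, in terms of general multiple harmonic sums. Aidagulov and Alekseyev \cite{AA} constructed linear combinations of binomial coefficients that are divisible by high powers of $p$.

Our tools are classical. Pairing $i$ with $m-i$ is the usual first step in proving Wolstenholme's theorem, and it is the source of the functional equation used in \cite{Ros}. The substitution $i\mapsto gi$ in Section \ref{sec3} is the one behind Voronoi's congruence \cite[Chapter 15]{IR}, and the function $\eta$ used there is a regularized Bernoulli distribution \cite[Chapter 12]{Was}. For $d=m$, Proposition \ref{div} can also be deduced from Bauer's identical congruence \cite[Chapter VIII]{HW}. Our results on optimality rest on Proposition \ref{key}, which is precise to one more power of $m$.

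\section{Binomial Coefficients in Terms of Paired Sums}

The map $i\mapsto m-i$ is an involution of $U$. It has no fixed point, because $m/2\in U$ would force $d\mid2$. Let $R\subset U$ contain one element of each pair $\{i,m-i\}$. Put $y_i=i(m-i)$, which is a unit of $\Zd$ for $i\in U$. We define the \emph{paired sums} $\sigma_s\in\Zd$ by
\[
G(X):=\prod_{i\in R}\Big(1+\frac X{y_i}\Big)=\sum_{s\ge0}\sigma_sX^s .
\]
They do not depend on the choice of $R$, and $\sigma_s=0$ for $s>|U|/2$. From now on we abbreviate $H_j=H_d(\{1\}^j;m)$ and $u=k(k-1)$.

We have
\[
\Big(1+\frac{mY}i\Big)\Big(1+\frac{mY}{m-i}\Big)=1+\frac{m^2(Y+Y^2)}{y_i}.
\]
Taking the product over $i\in R$ gives
\begin{equation}\label{pair}
\sum_{j\ge0}m^jH_jY^j=\prod_{i\in U}\Big(1+\frac{mY}i\Big)=\sum_{s\ge0}m^{2s}\sigma_s\,(Y+Y^2)^s .
\end{equation}
Since $|U|$ is even, setting $Y=-k$ gives
\begin{equation}\label{binom}
\binom{km-1}{m-1}_{\!d}=\sum_{s\ge0}m^{2s}\sigma_su^s .
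\end{equation}

Let $\theta(X)=X-X^2+2X^3-\cdots\in\Z[[X]]$ be the compositional inverse of $Y+Y^2$, and write $\theta(X)^j=\sum_{s\ge j}\gamma_{s,j}X^s$. Substituting $Y=\theta(X)$ in \eqref{pair} and comparing coefficients, we get
\begin{equation}\label{inv}
m^{2s}\sigma_s=\sum_{j=0}^s\gamma_{s,j}\,m^jH_j,\qquad\gamma_{s,s}=1.
\end{equation}

\begin{proposition}\label{trunc}
For $0\le j\le n$ we have $b_{j,n}(T)=\sum_{s=j}^n\gamma_{s,j}(T^2-T)^s$. The difference between the two sides of \eqref{maineq} is
\begin{equation}\label{error}
E=\sum_{s>n}m^{2s}\sigma_su^s .
\end{equation}
\end{proposition}

\begin{proof}
From $\theta(Y+Y^2)=Y$ we obtain
\[
\sum_{s=j}^n\gamma_{s,j}(Y+Y^2)^s\equiv Y^j\bmod Y^{n+1}.
\]
Both $Y=T-1$ and $Y=-T$ give $Y+Y^2=T^2-T$. The stated polynomial therefore satisfies \eqref{defb}. Its degree is at most $2n$, so it equals $b_{j,n}(T)$. By \eqref{inv},
\[
\sum_{j=0}^nb_{j,n}(k)\,m^jH_j=\sum_{s=0}^nm^{2s}\sigma_su^s .
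\]
Subtracting this from \eqref{binom} gives \eqref{error}.
\end{proof}

For $j\ge1$, Lagrange inversion shows that $\gamma_{s,j}$ is $j/s$ times the coefficient of $Y^{s-j}$ in $(1+Y)^{-s}$. This proves \eqref{closed}.

\section{Congruence Properties of the Paired Sums}\label{sec3}

\subsection{A congruence for the generating function}

Let $g$ be a positive odd integer prime to $m$, and let $\beta(x)=x-\lfloor x\rfloor-\frac12$. For a positive divisor $M$ of $m$ and $i\in\Z$, put
\[
\eta_M(i):=g\,\beta(i/M)-\beta(gi/M).
\]
This depends only on $i$ modulo $M$. It is an integer, because
\begin{equation}\label{eta}
\eta_M(i)=\Big\lfloor\frac{gi}M\Big\rfloor+\frac{1-g}2\qquad(0\le i<M).
\end{equation}
From the definition, $\eta_M(-i)=-\eta_M(i)$ if $M\nmid i$, and $\eta_M(fi)=\eta_{M/f}(i)$ if $f\mid M$. For $q\mid M$ and $a\in\Z$ we also have
\begin{equation}\label{dist}
\sum_{\substack{i\bmod M\\ q\,\mid\,i-a}}\eta_M(i)=\eta_q(a).
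\end{equation}
This follows from the identity $\sum_{\nu\bmod L}\beta(x+\nu/L)=\beta(Lx)$ with $L=M/q$, since $g$ is prime to $L$.

For $e\ge1$ define
\[
V_e:=\sum_{i\in R}\frac{\eta_m(i)}{i^{2e+1}}\in\Zd .
\]
Modulo $m$, each summand is unchanged by $i\mapsto m-i$. So the class of $V_e$ modulo $m$ does not depend on $R$.

\begin{proposition}\label{key}
The numbers $(g^{2s}-1)\sigma_s/(2m)$ lie in $\Zd$, and in $\Zd[[X]]$ we have
\begin{equation}\label{keyeq}
\sum_{s\ge1}\frac{(g^{2s}-1)\sigma_s}{2m}\,X^s\equiv-\frac1g\,G(X)\sum_{e\ge1}V_eX^e\pmod m .
\end{equation}
\end{proposition}

\begin{proof}
For $i\in U$ put $\lambda=\lfloor gi/m\rfloor$ and $i'=gi-m\lambda$. The map $i\mapsto i'$ permutes $U$ and commutes with $i\mapsto m-i$. Hence
\[
G(g^2X)=\prod_{i\in R}\Big(1+\frac{g^2X}{y_{i'}}\Big).
\]
Expanding $y_{i'}=(gi-m\lambda)(m(\lambda+1)-gi)$ and using \eqref{eta}, we find
\[
y_{i'}-g^2y_i=gim(2\lambda+1-g)-m^2\lambda(\lambda+1)
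=2m\left(gi\,\eta_m(i)-m\binom{\lambda+1}2\right).
\]
Thus $y_{i'}/g^2=y_i+2m\delta_i$, where $\delta_i\in\Zd$ and $\delta_i\equiv i\,\eta_m(i)/g\pmod m$. It follows that
\[
1+\frac{g^2X}{y_{i'}}\equiv1+\frac X{y_i}-\frac{2m\delta_iX}{y_i^2}
=\Big(1+\frac X{y_i}\Big)\Big(1-\frac{2m\,\delta_iX}{y_i(y_i+X)}\Big)\pmod{4m^2}.
\]
Take the product over $i\in R$, subtract $G(X)$ and divide by $2m$. The result is
\[
\frac{G(g^2X)-G(X)}{2m}\equiv-G(X)\sum_{i\in R}\frac{\delta_iX}{y_i(y_i+X)}\pmod{2m}.
\]
In particular the left side has coefficients in $\Zd$. Finally $y_i\equiv-i^2\pmod m$, so
\[
\frac{\delta_iX}{y_i(y_i+X)}\equiv\frac{\eta_m(i)X}{g\,i\,(i^2-X)}=\frac1g\sum_{e\ge1}\frac{\eta_m(i)}{i^{2e+1}}X^e\pmod m.\qedhere
\]
\end{proof}

Given $p\mid d$ and $n\ge0$, the Chinese remainder theorem lets us choose $g$, positive, odd and prime to $m$, as follows.
\begin{enumerate}
\item[\textbf{A.}] If $(p-1)\nmid(2n+2)$, then $g$ is a primitive root modulo $p$.
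\item[\textbf{B.}] If $p$ is odd and $(p-1)\mid(2n+2)$, then $g\equiv1+p\pmod{p^2}$.
\item[\textbf{C.}] If $p=2$, then $g\equiv5\pmod8$.
\end{enumerate}
In these three cases $v_p(g^{2n+2}-1)$ equals $0$, $1+v_p(2n+2)$ and $2+v_2(2n+2)$, respectively. So in each case
\begin{equation}\label{choice}
v_p\Big(\frac{g^{2n+2}-1}2\Big)=v_p(D_n).
\end{equation}
Applying the first assertion of Proposition \ref{key} with this choice, for each $p\mid d$, we obtain the following.

\begin{proposition}\label{div}
For every $n\ge0$ we have $D_n\sigma_{n+1}/m\in\Zd$.
\end{proposition}

\subsection{Euler factors}

Let $p\mid d$, and let $q\ge3$ be a power of $p$ dividing $m$. Put $R_q=\{1\le a<q/2:p\nmid a\}$ and
\[
V_e(q):=\sum_{a\in R_q}\frac{\eta_q(a)}{a^{2e+1}},\qquad
\cE_e:=\prod_{\ell\mid d,\ \ell\ne p}\big(1-\ell^{-2e-1}\big).
\]
Thus $V_e(q)$ is the sum $V_e$ formed with $d=m=q$.

\begin{lemma}\label{euler}
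We have $V_e-\cE_eV_e(q)\in q\Z_{(p)}$.
\end{lemma}

\begin{proof}
We may take $R=\{i\in U:(i\bmod q)\in R_q\}$. By M\"obius inversion,
\[
V_e=\sum_{f\mid d,\ p\nmid f}\frac{\mu(f)}{f^{2e+1}}
\sum_{\substack{1\le i\le m/f\\ (fi\bmod q)\in R_q}}\frac{\eta_{m/f}(i)}{i^{2e+1}}.
\]
Here $q$ divides $m/f$. By \eqref{dist}, the inner sum is congruent modulo $q\Z_{(p)}$ to the sum of $\eta_q(a)a^{-2e-1}$ over the classes $a\in f^{-1}R_q$ of $(\Z/q\Z)^\times$. These classes form a set of representatives modulo $\pm1$, and the summand is even in $a$. So the inner sum is congruent to $V_e(q)$ for every $f$.
\end{proof}

\section{Optimized Congruences}

\begin{proof}[Proof of Theorem \ref{main}, parts \textup{(1)} and \textup{(2)}]
Since $u$ and all $\sigma_s$ lie in $\Zd$, equation \eqref{error} gives
\begin{equation}\label{lead}
E=m^{2n+2}u^{n+1}\big(\sigma_{n+1}+m^2\rho\big)\qquad\text{with }\rho\in\Zd .
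\end{equation}
For each $p\mid d$, Proposition \ref{div} shows that
\[
v_p(\sigma_{n+1})\ge\max\big(0,\,v_p(m)-v_p(D_n)\big)=v_p\big(m/\gcd(m,D_n)\big).
\]
The same bound holds for $m^2\rho$. This proves (1). If $|U|\le2n$, then every term of \eqref{error} is zero, which proves (2).
\end{proof}

Part (3) is proved at the end of the next section.

\begin{proof}[Proof of Corollary \ref{corJK}]
Take $d=p$, $m=bp$ and $k=a/b\in\Z_{(p)}$. Removing the multiples of $p$ from the product $\prod_{i=1}^{bp-1}(ap-i)/i$ gives
\[
\binom{km-1}{m-1}_{\!p}=\binom{ap-1}{bp-1}\Big/\binom{a-1}{b-1}=\binom{ap}{bp}\Big/\binom ab .
\]
Also $m^{2n+3}u^{n+1}=p^{2n+3}\,b\,a^{n+1}(a-b)^{n+1}$. Now apply Theorem \ref{main}(1).
\end{proof}

\section{Exceptional Congruences and Bernoulli Numbers}

We use Voronoi's congruence \cite[Proposition 15.2.3]{IR} in the following form. If $w$ is even, $2\le w\le p-3$, and $g$ is a positive integer prime to $p$, then
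\begin{equation}\label{vor}
(g^w-1)\frac{B_w}w\equiv g^{w-1}\sum_{a=1}^{p-1}\Big\lfloor\frac{ga}p\Big\rfloor a^{w-1}\pmod{p\Z_{(p)}}.
\end{equation}

\begin{proposition}\label{unit}
Let $p\mid d$ and $n\ge0$. Then $v_p(D_n\sigma_{n+1}/m)>0$ if and only if one of the conditions \textup{(a), (b), (c)} of Theorem \ref{exc} holds.
\end{proposition}

\begin{proof}
Suppose first that $p=2$ and $4\nmid m$. Then $d$ has an odd prime factor, so (b) holds. Also $v_2(D_n\sigma_{n+1}/m)>0$, because $4\mid D_n$.

In every other case, put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then $q\mid m$. Choose $g$ as in Case A, B or C above. In the rest of the proof, congruences are modulo $p\Z_{(p)}$.

If $p$ is odd, then $U$ has exactly $N$ elements in each nonzero class modulo $p$. Therefore
\[
G(X)\equiv\prod_{a=1}^h\Big(1-\frac X{a^2}\Big)^N\equiv(1-X^h)^N .
\]
The congruence $G(X)\equiv(1-X^h)^N$ also holds for $p=2$, where $h=1$ and $N=|R|$. By Fermat's theorem $V_{e+h}\equiv V_e$, so
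\[
G(X)\sum_{e\ge1}V_eX^e\equiv(1-X^h)^{N-1}\big(V_1X+\dots+V_hX^h\big).
\]
Write $n+1=e+th$ with $1\le e\le h$, so that $t=\lfloor n/h\rfloor$. Comparing coefficients of $X^{n+1}$ in \eqref{keyeq} and using Lemma \ref{euler}, we obtain
\begin{equation}\label{factor}
\frac{(g^{2n+2}-1)\,\sigma_{n+1}}{2m}\equiv\frac{(-1)^{t+1}}g\binom{N-1}t\,\cE_e\,V_e(q).
\end{equation}
By \eqref{choice}, the left side has the same valuation as $D_n\sigma_{n+1}/m$. On the right side, the binomial coefficient vanishes modulo $p$ exactly when (c) holds. Since $p-1$ divides $2h$, we have $\ell^{2e+1}\equiv\ell^{2n+3}$ for $\ell\ne p$. So $\cE_e\equiv0$ exactly when (b) holds. It remains to show that $V_e(q)\equiv0$ exactly when (a) holds.
\smallskip

\textbf{Case A.} Here $p$ is odd and $e<h$. Thus $w=p-1-2e$ and $2\le w\le p-3$. As $w-1$ is odd, $\sum_{a=1}^{p-1}a^{w-1}\equiv0$. By \eqref{eta} and \eqref{vor},
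\[
2V_e(p)\equiv\sum_{a=1}^{p-1}\eta_p(a)\,a^{w-1}\equiv g^{1-w}(g^w-1)\frac{B_w}w .
\]
Since $g$ is a primitive root, this vanishes if and only if $B_w\equiv0$.
\smallskip

\textbf{Case B.} Here (a) fails and $e=h$. Write $g=1+pg_1$, where $g_1\equiv1$. For $0<a<p$, formula \eqref{eta} gives $\eta_p(a)=g_1a-pg_1/2\equiv a$. Hence
\[
V_h(p)\equiv\sum_{a=1}^ha^{1-p}\equiv h\not\equiv0 .
\]

\textbf{Case C.} Here (a) fails, $e=1$, and $V_1(4)=\eta_4(1)=(1-g)/4$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
By \eqref{lead} we have $\varepsilon\equiv D_n\sigma_{n+1}/m\pmod m$. Apply Proposition \ref{unit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Condition (a) fails by hypothesis, and (b) fails because $p$ is the only prime factor of $d$. The integer $N$ equals $p^{r-1}$ for odd $p$ and $2^{r-2}$ for $p=2$. Also $t<N$, since $n<\varphi(m)/2=hN$. As $N$ is a power of $p$, we have
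\[
(1-X)^{N-1}=\frac{1-X^N}{1-X}=1+X+\dots+X^{N-1}\qquad\text{in }\mathbb{F}_p[X].
\]
So (c) fails too. Thus $v_p(\varepsilon)=0$, which is the assertion.
\end{proof}

Under the hypotheses of Corollary \ref{exact}, the same argument and Proposition \ref{unit} give
\begin{equation}\label{valsigma}
v_p(\sigma_{n+1})=r-v_p(D_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(3)}]
If $p\mid D_n$, then $(p-1)\mid(2n+2)$, so Corollary \ref{exact} applies to $m=p^r$ for large $r$. A congruence modulo $m^{2n+3}u^{n+1}/C$ then forces $v_p(C)\ge v_p(D_n)$. For $m=3^r$, the corollary gives $v_3(E)=(2n+3)r+O(1)$ as $r\to\infty$. This rules out the modulus $m^{2n+4}/C$.
\end{proof}

\section{Uniqueness of the Coefficients}

From now on $d=m$. Let $k$ and $a_0,a_1,\dots$ be as in \eqref{gen}. Let $\Lambda$ be the linear functional on $\Q[Y]$ with $\Lambda(Y^j)=a_j$, and put
\[
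A_s:=\Lambda\big((Y+Y^2)^s\big).
\]
Only finitely many $A_s$ are nonzero. Apply $\Lambda$ to \eqref{pair} and subtract the result from \eqref{binom}. This shows that the difference between the two sides of \eqref{gen} is
\begin{equation}\label{Delta}
\Delta(m)=\sum_{s\ge0}(u^s-A_s)\,m^{2s}\sigma_s .
\end{equation}
The coefficients $u^s-A_s$ do not depend on $m$, and they have a common denominator.

\begin{lemma}\label{lin}
Consider the condition
\begin{equation}\label{As}
A_s=u^s\qquad(0\le s\le n).
\end{equation}
\begin{enumerate}[(i)]
\item It is equivalent to \textup{(SU)}.
\item If $a_j=0$ for $j>n$, it holds if and only if $a_j=b_{j,n}(k)$ for $0\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On polynomials of degree at most $2n$, put $\Lambda'(P)=\Lambda(P)-P(k-1)$ and $(\iota P)(Y)=P(-1-Y)$. The polynomials fixed by the involution $\iota$ are spanned by the $(Y+Y^2)^s$ with $s\le n$. So \eqref{As} says that $\Lambda'\circ(1+\iota)=0$. Statement (SU) says that $\Lambda'=\Gamma\circ(1-\iota)$ for some functional $\Gamma$, with $c_j=\Gamma(Y^j)$. The second statement implies the first because $\iota^2=1$. The first implies the second with $\Gamma=\Lambda'/2$.

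(ii) We have $A_s=a_s+\sum_{j>s}\binom s{j-s}a_j$. So \eqref{As} is a unitriangular system in $a_0,\dots,a_n$, and it has exactly one solution. Suppose that $a_j=b_{j,n}(k)$. By Proposition \ref{trunc}, $\Lambda(P)$ is then obtained by truncating $P(\theta(X))$ after the term in $X^n$ and setting $X=u$. For $P=(Y+Y^2)^s$ we have $P(\theta(X))=X^s$, so \eqref{As} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
By Lemma \ref{lin} it is enough to prove \eqref{As}. Suppose that it fails, and let $s\le n$ be the least index with $A_s\ne u^s$. Let $m=p^r$ with $r\to\infty$.

The term of index $s$ in \eqref{Delta} has valuation at most $(2s+1)r+O(1)$. This follows from \eqref{valsigma} if $s\ge1$, and from $\sigma_0=1$ if $s=0$. The sum of the later terms has valuation at least $(2s+2)r-O(1)$. So for all large $r$,
\[
v_p(\Delta(p^r))\le(2s+1)r+O(1)<(2n+2)r .
\]
Then \eqref{gen} holds for only finitely many powers of $p$, a contradiction.
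\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Let $m=p\ge2s+3$ with $s\ge1$. By Propositions \ref{div} and \ref{unit}, we have $v_p(\sigma_s)\ge1$, with equality if and only if $p$ does not divide the numerator of $B_{p-2s-1}$.

Assume (iii). Suppose that \eqref{gen} holds for some $n\le n_0$ and all large primes, but that \eqref{As} fails. Let $s\le n$ be the least index with $A_s\ne u^s$. If $s=0$, then \eqref{Delta} gives $v_p(\Delta(p))=0$ for all large $p$. If $s\ge1$, it gives $v_p(\Delta(p))=2s+1$ for infinitely many $p$. Either conclusion contradicts \eqref{gen}. So \eqref{As} holds, and Lemma \ref{lin} gives (i) and (ii).

Now suppose that (iii) fails for some $s\le n_0$. By \eqref{inv},
\[
\sum_{j=0}^s\gamma_{s,j}\,p^jH_j=p^{2s}\sigma_s\equiv0\pmod{p^{2s+2}}
\]
for all large $p$. Hence \eqref{gen} holds for all large primes with $n=s$, $a_j=b_{j,s}(k)+\gamma_{s,j}$ for $j\le s$, and $a_j=0$ for $j>s$. Since $\gamma_{s,s}=1$, statement (U) fails. By Lemma \ref{lin}, so does (SU).
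\end{proof}

\section{The Minimal Number of Sums}

For $s\ge1$, write $z_s(m)=\sigma_s/m$, where $\sigma_s$ is formed with $d=m$. We show that the $3$-adic limits of these numbers satisfy no common algebraic relation. The reason is that their Euler factors can be varied independently.

\begin{lemma}\label{limit}
There are nonzero numbers $\xi_1,\xi_2,\ldots\in\Q_3$ such that, for every positive integer $f$ prime to $3$,
\[
\lim_{r\to\infty}z_s(3^rf)=\xi_s\prod_{\ell\mid f}\big(1-\ell^{-2s-1}\big)\qquad\text{in }\Q_3 .
\]
\end{lemma}

\begin{proof}
Fix $f$ and an odd integer $g>1$ prime to $3f$. Let $m=3^rf$ and $r\to\infty$. By Proposition \ref{div}, $\sigma_i\to0$ for each $i\ge1$. Comparing coefficients of $X^s$ in \eqref{keyeq} and using Lemma \ref{euler} with $q=3^r$, we find that
\[
\frac{g^{2s}-1}2\,z_s(3^rf)+\frac{V_s(3^r)}g\prod_{\ell\mid f}\big(1-\ell^{-2s-1}\big)\longrightarrow0 .
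\]
Lemma \ref{euler}, with $d=m=3^{r+1}$ and $q=3^r$, shows that $V_s(3^r)$ converges. This proves the formula, with a constant $\xi_s$ that depends at most on $g$. The same $g$ may be used for $f=1$, so $\xi_s=\lim_rz_s(3^r)$. This is independent of $g$, and it is nonzero by \eqref{valsigma}.
\end{proof}

\begin{proposition}\label{dense}
If $\Phi\in\Q[Z_1,\dots,Z_n]$ vanishes at the point
\[
z^*(f):=\lim_{r\to\infty}\big(z_1(3^rf),\dots,z_n(3^rf)\big)
\]
for every positive integer $f$ prime to $3$, then $\Phi=0$.
\end{proposition}

\begin{proof}
For $1\le s\le n$, put $\pi_s=\prod_{\nu=1}^n(1-T_\nu^{2s+1})\in\Z[T_1,\dots,T_n]$. Choose disjoint infinite sets $S_1,\dots,S_n$ of primes greater than $3$, and take $f=\ell_1\cdots\ell_n$ with $\ell_\nu\in S_\nu$. By Lemma \ref{limit}, the polynomial
\[
\Phi(\xi_1\pi_1,\dots,\xi_n\pi_n)\in\Q_3[T_1,\dots,T_n]
\]
vanishes at all the points $(1/\ell_1,\dots,1/\ell_n)$. These points form a product of infinite sets, so the polynomial is zero.

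The Jacobian determinant $\det(\partial\pi_s/\partial T_\nu)$ has lowest homogeneous part
\[
\det\big(-(2s+1)T_\nu^{2s}\big)_{1\le s,\nu\le n},
\]
which is nonzero by Vandermonde's formula. So $\pi_1,\dots,\pi_n$ are algebraically independent over $\Q_3$. Since each $\xi_s$ is nonzero, $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
By \eqref{binom}, for every integer $k$,
\begin{equation}\label{zform}
\binom{km-1}{m-1}_{\!m}\equiv1+\sum_{s=1}^nu^sm^{2s+1}z_s(m)\pmod{m^{2n+2}}.
\end{equation}

(i) Suppose that the congruences hold. For $k=2,\dots,n+1$ the values of $u$ are distinct and nonzero, so the matrix $(u^s)_{k,s}$ is invertible over $\Q$. Taking rational linear combinations of the $F_k-1$, we obtain $P_1,\dots,P_n\in\Q[X_0,\dots,X_{n-1}]$ and a positive integer $C'$ such that
\[
P_s\big(m,x_1(m),\dots,x_{n-1}(m)\big)\equiv m^{2s+1}z_s(m)\pmod{m^{2n+2}/C'}
\]
for all large $m$. Put $Q_s=P_s/X_0^{2s+1}$. For $m=3^rf$ and $r\to\infty$, the value of $(Q_1,\dots,Q_n)$ at $(m,x_1(m),\dots,x_{n-1}(m))$ therefore tends to $z^*(f)$.

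The $n$ functions $Q_s$ lie in a field of transcendence degree $n-1$ over $\Q(X_0)$. So $\Psi(X_0,Q_1,\dots,Q_n)=0$ for some nonzero $\Psi\in\Q[X_0,Z_1,\dots,Z_n]$. We may assume that $X_0$ does not divide $\Psi$. Evaluating and passing to the limit gives $\Psi(0,z^*(f))=0$ for every $f$ prime to $3$. This contradicts Proposition \ref{dense}.

(ii) For $j\ge1$, equation \eqref{pair} gives
\[
H_j=\sum_{j/2\le s\le j}\binom s{j-s}m^{2s+1-j}z_s(m).
\]
Thus a polynomial in $m,H_1,\dots,H_{n-1}$ is a polynomial in $m,z_1(m),\dots,z_{n-1}(m)$. By \eqref{zform}, a congruence of the stated kind would give a polynomial
\[
\Theta=u^nX_0^{2n+1}Z_n+P(X_0,Z_1,\dots,Z_{n-1})
\]
with rational coefficients, such that $\Theta(m,z_1(m),\dots,z_n(m))\equiv0\pmod{m^{2n+2}/C}$ for all large $m$. Since $u\ne0$, we can write $\Theta=X_0^\alpha\Psi$, where $\alpha\le2n+1$ and $X_0$ does not divide $\Psi$. Taking $m=3^rf$ and letting $r\to\infty$ again gives $\Psi(0,z^*(f))=0$ for every $f$ prime to $3$. This contradicts Proposition \ref{dense}.
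\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} R.~R. Aidagulov and M.~A. Alekseyev, \emph{On $p$-adic approximation of sums of binomial coefficients}, arXiv:1602.02632.

\bibitem{Bac} H.~Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, arXiv:2612.09531.

\bibitem{Jac} V.~Brun, J.~O. Stubban, J.~E. Fjeldstad, R.~Tambs Lyche, K.~E. Aubert, W.~Ljunggren and E.~Jacobsthal, \emph{On the divisibility of the difference between two binomial coefficients}, Den 11te Skandinaviske Matematikerkongress (Trondheim, 1949), Oslo, 1952, 42--54.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HT} C.~Helou and G.~Terjanian, \emph{On Wolstenholme's theorem and its converse}, J. Number Theory \textbf{128} (2008), 475--499.

\bibitem{IR} K.~Ireland and M.~Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

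\bibitem{Kaz} G.~S. Kazandzidis, \emph{Congruences on the binomial coefficients}, Bull. Soc. Math. Gr\`ece (N.S.) \textbf{9} (1968), 1--12.

\bibitem{Leu} C.~Leudesdorf, \emph{Some results in the elementary theory of numbers}, Proc. London Math. Soc. \textbf{20} (1889), 199--212.

\bibitem{Mat} T.~Matsusaka, \emph{One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero}, arXiv:2611.36287.

\bibitem{McI} R.~J. McIntosh, \emph{On the converse of Wolstenholme's theorem}, Acta Arith. \textbf{71} (1995), 381--389.

\bibitem{Mes} R.~Me\v{s}trovi\'c, \emph{Wolstenholme's theorem: its generalizations and extensions in the last hundred and fifty years (1862--2012)}, arXiv:1111.3057.

\bibitem{Oga} V.~Ogarko, \emph{More than one quarter of primes are non-Wolstenholme}, arXiv:2612.34727.

\bibitem{Ros} J.~Rosen, \emph{Multiple harmonic sums and Wolstenholme's theorem}, Int. J. Number Theory \textbf{9} (2013), 2033--2052; arXiv:1302.0073.

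\bibitem{Ros2} J.~Rosen, \emph{The MHS algebra and supercongruences}, arXiv:1608.06864.

\bibitem{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Wol} J.~Wolstenholme, \emph{On certain properties of prime numbers}, Quart. J. Pure Appl. Math. \textbf{5} (1862), 35--39.

\bibitem{Zha} J.~Zhao, \emph{Bernoulli numbers, Wolstenholme's theorem, and $p^5$ variations of Lucas' theorem}, J. Number Theory \textbf{123} (2007), 18--26.

\end{thebibliography}

\end{document}
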